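\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry,titlesec,hyperref}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[block]{\scshape\centering}{\thesubsection.}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\IH}{\mathbb H}\newcommand{\ID}{\mathbb D}\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}\newcommand{\IE}{\mathbb E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}\newcommand{\sF}{\mathsf F}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
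\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\title{\scshape Power rate of convergence of entire discrete curves in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binder and Richards showed that a martingale observable with error $n^{-s}$ and the Kemppainen--Smirnov condition give a power-law rate of convergence of a stopped interface to SLE in a H\"older domain. Under the same hypotheses, we improve the rate for the driving function from $n^{-s/16}$ to $n^{-s/2}\log^5n$, and we remove the H\"older assumption away from the endpoints. If the error of the observable is polynomial in the conformal radius, we prove that the entire curve converges, uniformly over all domains, with an explicit exponent depending only on $s$ and $\kappa$. For critical site percolation this gives the rate $n^{-1/1600}$ in every lattice polygon. One tool is a strong approximation of martingales with polylogarithmic error.
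\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and Background}

\subsection{Introduction}

The Schramm--Loewner evolutions SLE$_\kappa$ \cite{Sch} are the scaling limits of several critical lattice curves, among them the percolation interface \cite{Sm} and loop-erased random walk \cite{LSW}. This paper concerns the speed of that convergence. For loop-erased random walk, a power-law rate was proved for the driving function in \cite{BJK} and for the stopped path in \cite{V}. The harmonic explorer is treated in \cite{LMZ}, and rates in Cardy's formula appear in \cite{BCL,MNW}.

The most general result is that of Binder and Richards \cite{BR}. They consider a curve of mesh $1/n$ that satisfies the crossing condition of Kemppainen and Smirnov \cite{KS} and has a martingale observable with error $n^{-s}$. They prove that its driving function converges at rate $n^{-s/16}$ and the curve at some rate $n^{-u}$. The curve is stopped at a fixed capacity and before it nears its target. The exponent $u$ depends on the constant in the crossing condition, and the estimate in the physical domain requires that domain to be H\"older. They suggest in \cite[Remark 3.3]{BR} that the last assumption can be weakened.

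We improve each of these points. The driving exponent becomes $s/2$, which is the best that the bounds on the observable allow. The H\"older assumption is not needed. When the error of the observable is polynomial in the conformal radius, no stopping is needed either, and $u$ is explicit and independent of the crossing constant. We verify this hypothesis for percolation. We do not claim that our exponent for the curves is optimal, and we treat only the chordal case.

The driving estimate rests on a Koml\'os--Major--Tusn\'ady type theorem \cite{KMT} for martingales. It replaces the error $N^{1/4}$ of the Skorokhod embedding by $\log^5N$. We know of such accuracy for general martingales only at a single time; see \cite{Bo}, and \cite{FKS} for recent Wasserstein bounds. The proof combines stochastic localization \cite{El}, used for Gaussian couplings in \cite{EMZ}, with Lindeberg's method in the form of \cite{Bo}.

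For the paths we keep Viklund's comparison of two curves through points near their tips \cite{V}, but we do not use his tip structure modulus. We follow the forward flow from a grid of points, as Yuan does for SLE in the half-plane \cite{Y}, and we place the grid in the physical domain. That bounded area can replace boundary regularity was observed for SLE by Garban, Rohde and Schramm \cite{GRS}. Karrila \cite{Ka} proved the corresponding qualitative statement for lattice curves. For percolation we use the observable of Khristoforov and Smirnov \cite{KhS}.

\subsection{The Setup and Assumptions}

Let $\Omega$ be a simply-connected domain of diameter at most $1$, and let $\psi:\IH\to\Omega$ be conformal. Let $\gamma$ be a random simple curve in $\Omega$ whose preimage runs from $0$ to $\infty$ and is parameterized by half-plane capacity $2t$, $t\in[0,\infty)$. It is adapted to a right-continuous filtration $(\cF_t)$. Write $g_t$ for its Loewner maps and $W$ for its driving function, and set
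\[
F_t(z):=\psi\bigl(g_t^{-1}(z+W_t)\bigr),\qquad R_t(y):=y\,|F_t'(iy)| .
\]
Thus $F_t$ maps $\IH$ onto the slit domain, and $R_t(y)$ is half its conformal radius at $F_t(iy)$. The curve comes with \emph{vertex times}: stopping times $0=t_0<t_1<\cdots$ that tend to, or reach, $\infty$.

Given a conformal map $\psi_D:\IH\to D$, SLE$_\kappa$ in $D$ is the curve $\eta(t)=\lim_{y\to0}F_t(iy)$ obtained from $\psi_D$ and $W=\sqrt\kappa B$. For $\kappa<8$ it is continuous on $(0,\infty)$ \cite{GRS}.

\subsubsection{The KS Condition}

\begin{definition}\label{def:KS}
The curve satisfies the \emph{KS bound} with constants $K_0,\nu>0$ if, for every finite stopping time $\tau$ and all $\cF_\tau$-measurable real $x,r$ with $0<r<|x|$,
\[
\IP\bigl(F_\tau^{-1}(\gamma(\tau,\infty))\text{ meets }B(x,r)\bigm|\cF_\tau\bigr)\le K_0(r/|x|)^\nu .
\]
\end{definition}

The KS Condition assumed in \cite{BR} implies this bound. Indeed, by \cite[Proposition 2.6]{KS} it makes the conditional probability of crossing an avoidable quadrilateral exponentially small in its modulus. Apply this to a half-annulus around $x$, after rounding $x$ and $r$ to a countable set.

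\subsubsection{The Observable}

Let $\cK$ be a closed ball in $\IH^m\times(\IR\setminus\{0\})^l$. Let $\cD$ be the derivative along a simultaneous real shift of all coordinates, and $\cA$ the derivative along the vector field $\dot\xi^j=2/\xi^j$. An \emph{observable} is a $C^3$ map $h:\cK\to\IR^2$ with
\begin{equation}\label{eq:BPZ}
\cA h+\tfrac\kappa2\cD^2h=0,\qquad \det(\cD h,\cD^2h)\ne0\quad\text{on }\cK .
\end{equation}
An $\cF_\sigma$-measurable $\xi\in\cK$ evolves \emph{at scale $y$} as $\Xi_t=y^{-1}F_t^{-1}F_\sigma(y\xi)$, $t\ge\sigma$, coordinate by coordinate.

\begin{definition}\label{def:acc}
The curve is \emph{$(\epsilon,r)$-accurate at scale $y$} if the following hold.
\begin{itemize}
\item[(A1)] Whenever $R_t(y)\ge r$, the next vertex time $t'$ satisfies $t'-t\le\epsilon y^2$ and $\sup_{[t,t']}|W-W_t|\le\sqrt\epsilon\,y$.
\item[(A2)] Let $\sigma\le\sigma'$ be bounded stopping times and let $\Xi$ start at time $\sigma$. Suppose that on an event of $\cF_\sigma$ both are vertex times, and $\Xi_t\in\cK$ and $R_t(y)\ge r$ throughout $[\sigma,\sigma']$. Then $|\IE[h(\Xi_{\sigma'})-h(\Xi_\sigma)\mid\cF_\sigma]|\le\epsilon$ on that event.
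\end{itemize}
It is \emph{$(\delta,s)$-admissible} if it satisfies the KS bound and is $((\delta/r)^s,r)$-accurate at every scale, for every $r\ge\delta$.
\end{definition}

\begin{remark}\label{rem:BR}
A weakly $\kappa$-admissible family in the sense of \cite[Definition 3.1]{BR} is $(Cn^{-s},r)$-accurate at scale $1$, for each fixed $r$ and all $n\ge n_0(r)$. To see this, concatenate its two witnessing configurations and let $\cK$ be a small ball around the result. Let $h$ consist of the two real components of its observable that give a nonzero minor. Conditions 1 and 3 of that definition give (A2), and (A1) follows from \eqref{eq:Beurling} and \eqref{eq:hull} below. The threshold $n_0(r)$ is arbitrary in \cite{BR}. Admissibility in our sense asks for polynomial dependence on $r$, at every scale.
\end{remark}

\subsection{Main Theorem and Sketch of Proof}

For $\kappa\in(0,8)$ and $s\in(0,1)$ put
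\[
u_*(\kappa,s):=\frac{s(8-\kappa)^2}{96\kappa(1+s)+(3+2s)(8-\kappa)^2}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\gamma$ be $(\delta,s)$-admissible and let $0<u<u_*(\kappa,s)$. There is a coupling of $\gamma$ with SLE$_\kappa$ in $\Omega$ such that
\[
\IP\Bigl(\sup_{0<t<\infty}|\gamma(t)-\eta(t)|>C\delta^u\Bigr)\le C\delta^u .
\]
The constant $C$ depends only on $\kappa,s,u,h,K_0,\nu$, and not on $\Omega$ or $\psi$.

The same holds for SLE$_\kappa$ in any simply-connected $D\supseteq\Omega$ of diameter at most $1$, provided every point of $\partial\Omega$ is within $\delta$ of $\partial D$ and $\sup_{y>0}|\psi(iy)-\psi_D(iy)|\le\delta$.
\end{theorem}

Some condition like the last one is needed, since the curves start at $\psi(i0)$ and $\psi_D(i0)$. For the approximations of H\"older domains in \cite{BR} it holds with $\delta$ a power of $1/n$ \cite[Lemma 5.12, Remark 5.13]{BR}. Note that increasing $\delta$ preserves admissibility.

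The next theorem has exactly the hypotheses of \cite[Theorems 1.7 and 4.1]{BR}, and we use their notation. The domain $D$ is any bounded simply-connected domain, and $\gamma^n$ lives in its approximation $D^n$. The times $T^n_\rho$ and $T_\rho$ are the first times, capped at $T$, at which $\gamma^n$ and SLE come within $\rho$ of the target in disk coordinates.

\begin{theorem}\label{thm:BR}
Let $\{\gamma^n\}$ be weakly $\kappa$-admissible with exponent $s$, and fix $T$ and $\rho$. For all large $n$ there is a coupling with the following properties.
\begin{itemize}
\item[(i)] With probability at least $1-1/n$,
$\ \sup_{t\le T^n_\rho\vee T_\rho}|W^n_t-\sqrt\kappa B_t|\le Cn^{-s/2}\log^5n$.
\item[(ii)] If $\kappa<8$ and the KS Condition holds, then
\[
\IP\Bigl(\sup_{n^{-u}\le t\le T_\rho}|\gamma^n(t)-\eta(t)|>n^{-u}\Bigr)\le n^{-u},
\]
where $\eta$ is SLE$_\kappa$ in $D$, and $u>0$ depends only on $s$, $\kappa$ and the KS modulus.
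\end{itemize}
\end{theorem}

An initial time interval must be left out in (ii), because $\gamma^n(0)$ may converge arbitrarily slowly in a general domain. The path exponent of \cite[Theorem 1.7]{BR} is proportional to the driving exponent, so (i) also multiplies it by any factor less than $8$.

\begin{theorem}\label{thm:perc}
Let $\Omega$ be a Jordan polygon of diameter at most $1$, made of faces of the triangular lattice of mesh $1/n$. Let $\gamma$ be the exploration path of critical site percolation between the midpoints $a,b$ of two boundary edges. There is a coupling with SLE$_6$ in $(\Omega,a,b)$ such that, with an absolute constant $C$,
\[
\IP\Bigl(\sup_{0<t<\infty}|\gamma(t)-\eta(t)|>Cn^{-1/1600}\Bigr)\le Cn^{-1/1600}.
\]
\end{theorem}

\noindent\emph{Sketch of Proof.} Section~\ref{sec:KMT} proves the strong approximation theorem. Section~\ref{sec:drive} applies it to the driving function, which the observable turns into a martingale with $1/\epsilon$ steps of size $\sqrt\epsilon$. Section~\ref{sec:path} shows that $\gamma(t)$ is close to $F_t(i\vartheta\sqrt t)$ for all $t$ at once, in any domain. We then couple the driving functions on each time interval $[4^j,4^{j+1}]$ for which $\Omega$ is thick at $\psi(i2^j)$. On the other intervals both curves stay near that point. Section~\ref{sec:perc} treats percolation.

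\subsection{Loewner Evolution and Conformal Maps}

We use the following standard facts \cite{La,Po}. Let $d_\IH$ be the hyperbolic metric of curvature $-1$. For $F$ conformal on $\IH$, put $\Upsilon^F(z)=\Im z\,|F'(z)|$. Koebe's theorems give
\begin{equation}\label{eq:Koebe}
\tfrac12\Upsilon^F(z)\le\dist(F(z),\partial F(\IH))\le2\Upsilon^F(z),\qquad \Upsilon^F(z')\le e^{2d_\IH(z,z')}\Upsilon^F(z).
\end{equation}
Hence $|F(z)-F(z')|\le\Upsilon^F(z)e^{2d_\IH(z,z')}$. If $\diam F(\IH)\le1$, then $\Upsilon^F\le1$ and $|F(z)-F(z')|\le d_\IH(z,z')$. If $\phi:U\to\ID$ is conformal, $\dist(\phi^{-1}(0),\partial U)\ge r$, and $E\subset U$ is connected, Beurling's estimate gives
\begin{equation}\label{eq:Beurling}
\diam\phi(E)\le C(\diam E/r)^{1/2}.
\end{equation}
A Loewner hull $K_t$ has height at most $2\sqrt t$, and by \cite[Lemma 2.1]{LSW}
\begin{equation}\label{eq:hull}
\diam K_t\asymp\sqrt t+\sup\nolimits_{[0,t]}|W-W_0| .
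\end{equation}

For $w\in\IH$ put $Z_t=g_t(w)-W_t$, $Y_t=\Im Z_t$, $S_t=Y_t/|Z_t|$ and $\Upsilon_t=\Upsilon^{F_t}(Z_t)$. In terms of the clock $dq=|Z_t|^{-2}dt$, Loewner's equation gives
\begin{equation}\label{eq:flow}
d\log Y=-2\,dq,\qquad d\log\Upsilon=-4S^2dq,\qquad d\arg g_t'(w)=2\sin(2\arg Z)\,dq .
\end{equation}

\begin{lemma}\label{lem:det}
(i) Suppose $0\le t-\tau\le4y^2$ and $|W-W_\tau|\le\Lambda y$ on $[\tau,t]$, with $\Lambda\ge1$. Then for $y'\le y$,
\[
d_\IH\bigl(F_\tau^{-1}F_t(iy'),iy\bigr)\le\log(C\Lambda^2y/y'),\qquad R_t(y)\ge C_*^{-1}\Lambda^{-4}R_\tau(y),
\]
where $C$ and $C_*$ are absolute.

(ii) If two driving functions differ by at most $\varepsilon$ on $[0,t]$, the two points $g_t^{-1}(W_t+iy)$ are at hyperbolic distance at most $2\varepsilon/y$.
\end{lemma}

\begin{proof}
(i) The reverse flow shows that $w=F_\tau^{-1}F_t(iy')$ satisfies $|\Re w|\le\Lambda y$ and $y'\le\Im w\le5y$. This gives the first bound. By \eqref{eq:flow}, $\Upsilon/Y^2$ is nondecreasing, so for $y'=y$ we have $R_t(y)\ge\Upsilon^{F_\tau}(w)/25$. Now use \eqref{eq:Koebe}.

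(ii) This is a hyperbolic form of an estimate in \cite[\S2.3]{V}. Interpolate linearly between the driving functions. Let $z$ be the reverse flow from $W_t+iy$, and $v$ its derivative in the interpolation parameter. Then $|\dot v|\le2(|v|+\varepsilon)/|z-W|^2$, while $\frac{d}{dt}\log\Im z=2/|z-W|^2$. So $(|v|+\varepsilon)/\Im z$ is nonincreasing, and initially it is at most $2\varepsilon/y$.
\end{proof}

\section{Strong Approximation of Martingales}\label{sec:KMT}

Write $\Delta x_k=x_{k+1}-x_k$. In this section constants depend only on $K$.

\begin{theorem}\label{thm:KMT}
Let $K,N\ge2$. Let $(X_k,\cF_k)_{0\le k\le N}$ be a martingale with $X_0=0$, and let $(b_k)$ be adapted, with
\[
\IE[e^{|\Delta X_k|/K}\mid\cF_k]\le2,\qquad|b_k|\le K,\qquad\bigl|\IE[(\Delta X_k)^2-1-\Delta b_k\mid\cF_k]\bigr|\le KN^{-1/2}.
\]
For every $\lambda\ge\log N$ there is, on an extension of the probability space, a standard Gaussian random walk $G$, independent of $\cF_0$, such that
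\[
\IP\bigl(\max\nolimits_{k\le N}|X_k-G_k|>C\lambda^5\bigr)\le e^{-\lambda}.
\]
\end{theorem}

We observe $X$ through noise and build $G$ from the innovations. At time $t$ the past of $X$ is known, and its value $d$ steps ahead is observed with precision about $d^{-2}$. This is little enough information about the future for Lindeberg's method to compute the posterior mean.

\subsection{The Observations}

For deterministic $a_k$ and $x\ge1$, the first hypothesis gives
\begin{equation}\label{eq:Bern}
\IP\Bigl(\bigl|\textstyle\sum a_k\Delta X_k\bigr|>Cx\bigl(\sum a_k^2\bigr)^{1/2}\Bigr)\le e^{-x}.
\end{equation}
If $N\le\lambda^8$ or $N$ is bounded, an independent $G$ therefore suffices. So assume that $N\ge\lambda^8$ and that $\lambda$ is large. Extend $X$ to time $2N$ by independent $\pm1$ steps, keeping $b$ constant.

Paths are vectors indexed by $1,\dots,2N$, with $x_0=0$. Let $L$ be the matrix of the form $\sum_{k<2N}(\Delta x_k)^2$, so that $L^{-1}$ is the covariance of a Gaussian walk. Put $\iota=e^{-4\lambda}$ and $m=C_0\lambda^3$, with $C_0$ chosen below. Define diagonal matrices
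\[
V_t(k)=\frac{4}{(m+(k-t)_+)^2}\quad(0\le t\le N),\qquad V_t=(1+t)V_0\quad(-1\le t\le0).
\]
By the maximum principle, $\Sigma_t:=(L+V_t)^{-1}$ has nonnegative entries. Let $\beta$ be an independent Brownian motion in $\IR^{2N}$, started at time $-1$, and set
\[
O_t=\int_{-1}^t\dot V^{1/2}X\,dt'+\beta_t,\qquad Y_t=\int_{-1}^t\dot V^{1/2}dO,\qquad\hat X_t=\Sigma_tY_t .
\]
Let $\cG_t$ be generated by $\cF_{\lfloor t_+\rfloor}$ and $O|_{[-1,t]}$, and put $U_t=\IE[X\mid\cG_t]-\hat X_t$.

In the next two lemmas we fix $t\in(-1,N]$ and an index $v$. We write $V=V_t$, $\|x\|=|V^{1/2}x|$, $n=\lfloor t_+\rfloor$, and $d_k=m+k-n$ for $k\ge n$. Let $w$ be the $v$th column of $\Sigma_t$. For a path $x$, let $x^k$ be $x$ stopped at time $k$.

\begin{lemma}\label{lem:green}
We have $|\Delta w_j|\le1$ and $\sum_j|(Lw)_j|\le2$. For $k\ge n$,
\[
\max_{j\le k}w_j\le d_k,\qquad\sum_{j<k}(\Delta w_j)^2+\|w^k\|^2\le Cd_k .
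\]
Moreover, $\int_{-1}^N\sum_k\Sigma_t(v,k)\dot V_t(k)\,dt\le C\log N$.
\end{lemma}

\begin{proof}
Summing $(Lw)_i=\one_{i=v}-V(i)w_i$ over $i>j$ gives $\Delta w_j=\one_{j<v}-\sum_{i>j}V(i)w_i$. The case $j=0$ shows that $\sum V(i)w_i\le1$. This proves the first two bounds, and shows that $w$ increases up to $v$ and decreases afterwards.

In particular $w_j\le j$, and $w_i\ge w_j/2$ for $j-w_j/2\le i\le j$. Since $V(i)$ is nonincreasing in $i$, we get $V(j)w_j^2\le4$. Use this for $t\ge0$, and $w_j\le j$ for $t<0$, to obtain $\max_{j\le k}w_j\le d_k$. Hence $\sum_{j<k}|\Delta w_j|\le2d_k$ and $\|w^k\|^2\le d_k+d_k^2\sum_{j>k}V(j)\le Cd_k$.

For $t<0$ the integrand in the last claim is at most $\sum_kkV_0(k)\le C\log N$. For $t\ge0$ put $\phi(k)=(m+|k-t|)^{-1}+k/N^2$. Then $L\phi(k)\ge-3(m+|k-t|)^{-3}$; the linear term ensures this at $k=2N$. So
\[
(L+V_t)\phi(k)\ge(m+|k-t|)^{-3}\ge\dot V_t(k)/8 .
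\]
The integrand is thus at most $8\phi(v)$, whose integral over $t\in[0,N]$ is $O(\log N)$.
\end{proof}

\subsection{The Posterior Mean}

\begin{lemma}\label{lem:post}
If $C_0$ is large enough, then $\IE(|U_t(v)|-C\lambda^4)_+\le C\lambda^4\iota$.
\end{lemma}

\begin{proof}
Write $Y_t=VX+V^{1/2}\xi$, where $\xi$ is a standard Gaussian vector independent of $\cF_{2N}$. With $\ell(x)=\langle Lw,x\rangle=\sum\Delta w_k\Delta x_k$,
\begin{equation}\label{eq:resid}
X_v-\hat X_t(v)=\ell(X)-\langle V^{1/2}w,\xi\rangle .
\end{equation}
The observation $Y_t$ is a sufficient statistic for $X$, so $U_t(v)$ is an $\cF_n$-measurable function of $V^{1/2}X+\xi$. Let $\chi$ be any such function with values in $[0,1]$, and put
\[
f(x)=\iota+\IE_\xi\,\chi(V^{1/2}x+\xi),\qquad g=\ell f-\partial_wf .
\]
Gaussian integration by parts and $\IE\ell(X)=0$ give $\IE[U_t(v)\chi]=\IE g(X)$. We will prove
\begin{equation}\label{eq:goal}
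|\IE g(X)|\le C_1\lambda^4\,\IE f(X).
\end{equation}
Taking $\chi=\one\{\pm U_t(v)>2C_1\lambda^4\}$ then gives $\IE[|U_t(v)|\chi]\le2C_1\lambda^4\iota$, and the lemma follows.

\emph{Step 1: smoothing.} Let $\one_k$ be the indicator of $\{j>k\}$, and let $Z_j$ be independent standard normals. For $\Phi\in\{f,g\}$ put $\Phi_k(x)=\IE_Z\Phi(x+\sum_{j\ge k}Z_j\one_j)$. Integration by parts in the $Z_j$ gives
\begin{equation}\label{eq:gk}
g_k=\ell f_k-\partial_{w^k}f_k .
\end{equation}
A derivative of $f_k$ in directions $a_1,\dots,a_j$ is the expectation of $\chi$ times a Hermite polynomial in the variables $\langle V^{1/2}a_i,\xi\rangle$. Split according to whether each of these is at most $C\sqrt\lambda\|a_i\|$. For $1\le j\le4$ we get
\begin{equation}\label{eq:der}
|\partial_{a_1}\cdots\partial_{a_j}f_k|\le C\lambda^{j/2}\|a_1\|\cdots\|a_j\|\,f_k .
\end{equation}
For $k\ge n$ we have $\|\one_k\|\le Cd_k^{-1/2}$ and $\|\one_k-\one_{k+1}\|\le C/d_k$. If $C_0$ is large, \eqref{eq:der} with $j=1$ therefore shows that
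\begin{equation}\label{eq:shift}
f_{k'}(x+z\one_k+z'\one_{k+1})\le Ce^{(|z|+|z'|)/2K}f_k(x),\qquad k'\in\{k+1,k+2\}.
\end{equation}
Put $p_k=\IE f_k(X^k)\ge\iota$ and $p^*=\max_{k\ge n}p_k$. By \eqref{eq:Bern} and Lemma~\ref{lem:green},
\begin{equation}\label{eq:ell}
\IE\bigl[|\ell(X^k)|f_k(X^k)\bigr]\le C\lambda\sqrt{d_k}\,p_k .
\end{equation}

\emph{Step 2: replacement.} Let $c_k=\frac12\partial^2_{\one_k}\Phi_{k+1}(X^k)$, which is $\cF_k$-measurable. Taylor's formula along $\one_k$ gives
\[
\IE[\Phi_{k+1}(X^{k+1})-\Phi_k(X^k)]=\IE[c_k((\Delta X_k)^2-1)]+\IE\varrho_k,
\]
where $\varrho_k$ collects the two third-order remainders. Insert the hypothesis on the variance, and sum $c_k\Delta b_k$ by parts. For $j\ge n$,
\begin{equation}\label{eq:Lind}
|\IE\Phi(X)-\IE\Phi_j(X^j)|\le C\max_{k\ge n}\IE|c_k|+C\sum_{k\ge n}\IE\bigl[N^{-1/2}|c_k|+|\Delta c_k|+|\varrho_k|\bigr].
\end{equation}
To estimate $\Delta c_k$, note that
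\[
2c_k=\IE_Z\partial^2_{\one_k}\Phi_{k+2}(X^k+Z\one_{k+1}),\qquad2c_{k+1}=\partial^2_{\one_{k+1}}\Phi_{k+2}(X^k+\Delta X_k\one_k).
\]
So $2\Delta c_k$ equals $-\partial_{\one_k-\one_{k+1}}\partial_{\one_k+\one_{k+1}}\Phi_{k+2}(X^k)$ plus integrals of third derivatives in the directions $\one_k,\one_{k+1}$. All these derivatives are taken at points covered by \eqref{eq:shift}.

\emph{Step 3: $\Phi=f$.} By \eqref{eq:der}, \eqref{eq:shift} and the exponential moments,
\begin{equation}\label{eq:fbounds}
\IE|c_k|\le C\lambda d_k^{-1}p^*,\qquad\IE[|\Delta c_k|+|\varrho_k|]\le C\lambda^{3/2}d_k^{-3/2}p^* .
\end{equation}
Thus \eqref{eq:Lind} gives $|p_{2N}-p_j|\le C(\lambda^{3/2}m^{-1/2}+\lambda^2N^{-1/2})p^*$. This is at most $p^*/2$ for large $C_0$. Hence $p^*\le2p_{2N}=2\IE f(X)$.

\emph{Step 4: $\Phi=g$.} Differentiate \eqref{eq:gk}, and use $|\ell(\one_k)|\le1$, $\|w^k\|\le C\sqrt{d_k}$ and \eqref{eq:ell}. The bounds \eqref{eq:fbounds} then hold with an extra factor $\lambda\sqrt{d_k}$, apart from one term of $\Delta c_k$. That term is $\ell(\one_k-\one_{k+1})\,\partial_{\one_k+\one_{k+1}}f_{k+2}$, and its expectation is at most $C|(Lw)_{k+1}|p^*$, which sums to $O(p^*)$. Also $|\IE g_n(X^n)|\le C\lambda\sqrt m\,p^*$. So \eqref{eq:Lind} gives
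\[
|\IE g(X)|\le C\Bigl(\lambda\sqrt m+\lambda^2N^{-1/2}\sum d_k^{-1/2}+\lambda^{5/2}\sum d_k^{-1}\Bigr)p^*\le C\lambda^4p^*,
\]
which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KMT}]
The innovation $\hat\beta_t=O_t-\int_{-1}^t\dot V^{1/2}\IE[X\mid\cG_{t'}]\,dt'$ is a continuous $(\cG_t)$-martingale with the quadratic variation of $\beta$. So it is a Brownian motion independent of $\cF_0$. Since $\dot\Sigma=-\Sigma\dot V\Sigma$,
\[
\hat X_N=\int_{-1}^N\Sigma_t\dot V_tU_t\,dt+\int_{-1}^N\Sigma_t\dot V_t^{1/2}d\hat\beta_t .
\]
The second integral is Gaussian with covariance $L^{-1}-\Sigma_N$. Let $G$ be its sum with an independent Gaussian vector $G'$ of covariance $\Sigma_N$. Then $G$ is a standard Gaussian walk.

Fix $v\le N$. By Lemmas~\ref{lem:green} and~\ref{lem:post}, the $v$th coordinate of the first integral exceeds $C\lambda^5$ with probability $O(\iota)$. For $t=N$ we have $\sum(\Delta w_j)^2+\|w\|^2=\Sigma_N(v,v)\le m$. So by \eqref{eq:resid} and \eqref{eq:Bern}, both $|X_v-\hat X_N(v)|$ and $|G'_v|$ are at most $C\lambda\sqrt m$, outside probability $O(\iota)$. A union bound over $v\le N\le e^\lambda$ finishes the proof.
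\end{proof}

\section{Convergence of Driving Term}\label{sec:drive}

This section does not use the KS bound, and $\kappa>0$ is arbitrary.

\begin{theorem}\label{thm:drive}
There is $\epsilon_0=\epsilon_0(h,\kappa)>0$ with the following property. Let $\gamma$ be $(\epsilon,r)$-accurate at scale $y$, with $\epsilon\le\epsilon_0$. Let $T\ge1$ and $\lambda\ge\log(1/\epsilon)$. Let $\tau$ be a bounded stopping time, and $\zeta=\inf\{t\ge\tau:R_t(y)<C_*r\}$. There is a Brownian motion $B$, independent of $\cF_\tau$, such that with probability at least $1-e^{-\lambda}$,
\[
|W_{\tau+t}-W_\tau-\sqrt\kappa B_t|\le C(h,\kappa,T)\,y\sqrt\epsilon\,\lambda^5\qquad\text{for }0\le t\le Ty^2\wedge(\zeta-\tau).
\]
The same holds under $\IP$ conditioned on any event of $\cF_\tau$.
\end{theorem}

\begin{remark}\label{rem:sharp}
The power $\sqrt\epsilon$ cannot be improved. Take $W_t=\sqrt\kappa B_{(t-\epsilon)_+}$ with closely spaced vertex times. By \eqref{eq:BPZ}, $h(\Xi_t)$ has a drift only for $t<\epsilon$, so this chain is $(C\epsilon,r)$-accurate at scale $1$ for every $r$. But $W_\epsilon=0$, so in every coupling the error exceeds $c\sqrt\epsilon$ with probability at least $1/2$. Thus no exponent above $s/2$ in Theorem~\ref{thm:BR}(i) follows from (A1) and (A2).
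\end{remark}

\subsection{Key Estimate}

By scaling, take $y=1$. If $R_\tau(1)\ge C_*r$, let $\sigma_0$ be the first vertex time at or after $\tau$. Let $\sigma_{k+1}$ be the first vertex time $t>\sigma_k$ with $t-\sigma_k\ge\epsilon$ or $|W_t-W_{\sigma_k}|\ge\sqrt\epsilon$. Write $\Delta W_k=W_{\sigma_{k+1}}-W_{\sigma_k}$.

Group the steps into \emph{rounds} of $n_0=\lfloor c/\sqrt\epsilon\rfloor$ steps, with $c$ small. In each round, start $\Xi$ at the centre of $\cK$. Suppose a round begins with $R(1)\ge C_*r$. By induction, (A1) and Lemma~\ref{lem:det}(i) show that throughout the round $R(1)\ge r$, $\Xi\in\cK$, and
\begin{equation}\label{eq:step}
\Delta\sigma_k\le2\epsilon,\qquad\sup\nolimits_{[\sigma_k,\sigma_{k+1}]}|W-W_{\sigma_k}|\le2\sqrt\epsilon .
\end{equation}

\begin{lemma}\label{lem:key}
In such a round there are adapted $b_k\in\IR^2$, vanishing at both ends of the round, with $|b_k|\le C\epsilon$ and
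\begin{equation}\label{eq:key}
\Bigl|\IE\bigl[\bigl(\Delta W_k,\,(\Delta W_k)^2-\kappa\Delta\sigma_k\bigr)-\Delta b_k\bigm|\cF_{\sigma_k}\bigr]\Bigr|\le C\epsilon^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Number the steps of the round from $0$, and put $h_k=h(\Xi_{\sigma_k})$. Loewner's equation, Taylor's formula and \eqref{eq:BPZ} give
\[
\Delta h_k=-\cD h\,\Delta W_k+\tfrac12\cD^2h\,\bigl((\Delta W_k)^2-\kappa\Delta\sigma_k\bigr)+O(\epsilon^{3/2}).
\]
Let $Q_k$ be the inverse of the matrix $(-\cD h,\frac12\cD^2h)$ at $\Xi_{\sigma_k}$. It is bounded, and $|\Delta Q_k|\le C\sqrt\epsilon$. Put $e_k=h_k-\IE[h_{n_0}\mid\cF_{\sigma_k}]$. Then $|e_k|\le\epsilon$ by (A2), $e_{n_0}=0$, and $h_k-e_k$ is a martingale. Set
\[
b_k=Q_ke_k-(1-k/n_0)Q_0e_0 .
\]
Then $\Delta b_k=Q_k\Delta e_k+O(\epsilon^{3/2})$. So its conditional mean is that of $Q_k\Delta h_k$, up to $O(\epsilon^{3/2})$.
\end{proof}

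\subsection{Proof of Driving Convergence Theorem \ref{thm:drive}}

Once a round would begin with $R(1)<C_*r$, continue instead with independent steps $\Delta W_k=\pm\sqrt{\kappa\epsilon}$, $\Delta\sigma_k=\epsilon$, and $b_k=0$. Do so from the start if $R_\tau(1)<C_*r$. This changes nothing before $\zeta$, and \eqref{eq:key} now holds for all $k$. Write $\IE_k$ for conditional expectation given the first $k$ steps and $\cF_{\sigma_0}$.

\emph{Step 1: normalization.} Put $x_k=\sum_{j<k}\Delta W_j/\sqrt{\kappa\epsilon}$ and $a_k=(\sigma_k-\sigma_0)/\epsilon$. Then $|\Delta x_k|\le C$, $0\le\Delta a_k\le2$, and $\Delta a_k+\kappa(\Delta x_k)^2\ge1$. By \eqref{eq:key} there are adapted $b_k'=O(\sqrt\epsilon)$ and $b_k''=O(1)$ with
\[
\IE_k[\Delta x_k-\Delta b_k']=O(\epsilon),\qquad\IE_k[(\Delta x_k)^2-\Delta a_k-\Delta b_k'']=O(\sqrt\epsilon).
\]
Let $\hat x$ be the martingale part of $x-b'$. Then $|\hat x_k-x_k|\le C(\sqrt\epsilon+k\epsilon)$ and $\Delta\hat x_k=\Delta x_k+O(\sqrt\epsilon)$. So the second relation also holds for $\hat x$.

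\emph{Step 2: regular times.} Let $k_j=\min\{k:a_k\ge j\}$. For small $\epsilon$, the sequence $(1+\kappa)a_k+\kappa b_k''-k/2$ is a submartingale. Optional stopping gives $\IE_k[k_{j+1}-k]\le C$ on $\{k_j\le k<k_{j+1}\}$. Iterating Markov's inequality, $k_{j+1}-k_j$ has uniformly exponential conditional tails. Hence $X_j:=\hat x_{k_j}$ is a martingale whose increments have conditional exponential moments, and
\[
\IE_{k_j}\bigl[(\Delta X_j)^2-1-\Delta\tilde b_j\bigr]=O(\sqrt\epsilon),\qquad\tilde b_j:=b''_{k_j}+a_{k_j}-j=O(1).
\]

\emph{Step 3: coupling.} Apply Theorem~\ref{thm:KMT} with $N=\lceil T/\epsilon\rceil$ and $C\lambda$ in place of $\lambda$. Put $B_{j\epsilon}=\sqrt\epsilon\,G_j$, and interpolate by independent Brownian bridges. Outside probability $e^{-\lambda}/2$, all $k_{j+1}-k_j$ with $j<N$ are at most $C\lambda$, and $B$ oscillates by at most $C\lambda\sqrt\epsilon$ over time $C\epsilon$. On this event $|\hat x_k-x_k|\le C\lambda$ for $k\le k_N$, and the interpolation error is $O(\lambda\sqrt\epsilon)$ by \eqref{eq:step}. This proves the estimate. Conditioning on an event of $\cF_\tau$ preserves all the hypotheses used. \qed

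\section{From Convergence of Driving Terms to Convergence of Paths}\label{sec:path}

\subsection{Main Estimate for the Tip}

Fix $w\in\IH$ and use the notation of \eqref{eq:flow}. Quantities attached to $w$ are considered only before $w$ is swallowed.

\begin{lemma}\label{lem:KS}
Assume the KS bound, and let $\tau$ be a finite stopping time.

(i) For $x,T>0$, $\ \IP(\sup_{t\le T}|W_{\tau+t}-W_\tau|\ge x\sqrt T\mid\cF_\tau)\le Ce^{-cx}$.

(ii) Let $\Lambda\ge1$. On $\{S_\tau\le1/\Lambda\}$, with conditional probability at least $1-C\Lambda^{-\nu}$,
\[
\sup\nolimits_{t\ge\tau}S_t<\Lambda S_\tau\qquad\text{and}\qquad\textstyle\int_\tau^\infty S\,dq<\Lambda S_\tau .
\]
\end{lemma}

\begin{proof}
(i) If $W$ moves by $x_0\sqrt T$ in time $T$, with $x_0$ large, then by \eqref{eq:hull} the mapped curve meets one of the disks $B(\pm cx_0\sqrt T,3\sqrt T)$. This has probability at most $1/2$ for a suitable $x_0$. Iterate.

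(ii) Say $Z_\tau=x+iy$ with $x>0$. Let $\varrho=C_1x/\Lambda$ with $C_1$ large; we may assume $\Lambda\ge2C_1$. Outside probability $C\Lambda^{-\nu}$, the mapped curve misses $B(x,\varrho)$. Then each $G=F_t^{-1}F_\tau$ extends by reflection to a univalent function on this disk. It has no zeros, and is positive and increasing on the real diameter. Koebe's theorems give $|G'/G|+|G''/G'|\le C/\varrho$ on $B(x,\varrho/2)$. Integrating from $x$ to $x+iy$ bounds both $\arg Z_t$ and $|\arg G'(Z_\tau)|$ by $Cy/\varrho\le\Lambda S_\tau/2$. By \eqref{eq:flow}, $\arg G'(Z_\tau)\ge\int_\tau^tS\,dq$.
\end{proof}

For $0<\theta<p$ and $\alpha>0$ put $M_t=S_t^pY_t^{-\theta}\Upsilon_t^\alpha$. We need the maximal inequality
\begin{equation}\label{eq:max}
\IP\Bigl(\sup_{\tau\le t\le\zeta}M_t\ge xM_\tau\Bigm|\cF_\tau\Bigr)\le C/x,\qquad x>0 .
\end{equation}
It holds if $[\tau,\zeta]$ is covered by successive steps, during each of which $M$ grows by a bounded factor, and along whose ends $M$ is a supermartingale. A step that never ends is given the final value $0$. Put
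\[
\theta_\kappa=\frac{(8-\kappa)^2}{16\kappa},\qquad\mu_\kappa=\frac{\theta_\kappa}{3+\theta_\kappa/2}.
\]

\begin{lemma}\label{lem:max}
Inequality \eqref{eq:max} holds for all finite stopping times $\tau$ in the following cases.
\begin{itemize}
\item[(a)] $\gamma$ satisfies the KS bound, $\zeta=\infty$, and $p,\theta,\alpha$ are suitable functions of $K_0,\nu$.
\item[(b)] $W=\sqrt\kappa B$ with $\kappa<8$, $\zeta=\infty$, $p=(8-\kappa)/(2\kappa)$, $\theta<\theta_\kappa$ and $\alpha=\theta/2$.
\item[(c)] $\gamma$ is $(\delta,s)$-admissible, and $p,\theta,\alpha$ are as in (b). Here $\rho>0$, $S_*=C_1(\delta/\rho)^{1/2}$ for a suitable constant $C_1$, and $\zeta$ is the first time from $\tau$ on with $S\le S_*$ or $\Upsilon\le\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $p=\nu/2$. Consider a step starting at time $\sigma$, and let $M'$ be the value at its end. If $S_\sigma\le1/\Lambda$, end the step when $S$ leaves $(S_\sigma/\Lambda,\Lambda S_\sigma)$ or $q$ has increased by $\Lambda^2$. On the event in Lemma~\ref{lem:KS}(ii), it can end only at the level $S_\sigma/\Lambda$. So
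\[
\IE[M'/M_\sigma\mid\cF_\sigma]\le e^{2\theta\Lambda^2}(\Lambda^{-p}+C\Lambda^{p-\nu}).
\]
If $S_\sigma>1/\Lambda$, end the step when $S=S_\sigma/2$ or $q$ has increased by $1$. By \eqref{eq:flow},
\[
M'/M_\sigma\le e^{2\theta}\max\{2^{-p},\Lambda^pe^{-\alpha/\Lambda^2}\}.
\]
Both bounds are at most $1$ if we take $\Lambda$ large, then $\alpha$ large and $\theta$ small.

(b) Note that $p-\theta_\kappa=(8-\kappa)/16>0$. By It\^o's formula, as for the martingales of \cite{RS}, the drift of $M$ is
\[
-\bigl(2(\theta_\kappa-\theta)(1-S^2)+\tfrac12\kappa pS^2\bigr)M\,dq\le-cM\,dq .
\]
So $M$ is a positive supermartingale.

(c) End the step starting at $\sigma<\zeta$ when $|W-W_\sigma|=|Z_\sigma|/4$ or $t-\sigma=|Z_\sigma|^2/16$. During the step, $|Z-Z_\sigma|\le|Z_\sigma|/2$. By \eqref{eq:flow}, $M'/M_\sigma$ is a bounded function $\Psi$ of $Z_\sigma/|Z_\sigma|$ and of the driving function rescaled by $|Z_\sigma|$. It extends to directions in the closed upper semicircle. It is continuous in the driving function at almost every Brownian path, uniformly in the direction. By (b), its mean for $\sqrt\kappa B$ is at most $1-c$ in every direction.

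Condition on any event of $\cF_\sigma$ on which $\sigma$ is bounded and $|Z_\sigma|\in(y/2,y]$ for a fixed $y$. By \eqref{eq:Koebe}, $R_\sigma(y)\ge c\Upsilon_\sigma S_\sigma^2\ge cC_1^2\delta$. By Lemma~\ref{lem:det}(i), such a bound persists until $t-\sigma=y^2$ or $|W-W_\sigma|=y$, which is after the step ends. So Theorem~\ref{thm:drive} applies with $\epsilon=(c'C_1^2)^{-s}$. For large $C_1$, the coupling is close enough to give $\IE\Psi\le1$ on that event.
\end{proof}

Call $t$ a \emph{$\rho$-visit} of $w$ if $S_t\ge1/2$ and $\Upsilon_t>\rho$.

\begin{lemma}\label{lem:visit}
Let $\theta'<\theta$ and $\rho,\vartheta\in(0,1/2]$. In cases (a) and (b), and in case (c) if $\delta\le\rho\vartheta^2$,
\[
\IP\bigl(w\text{ has a $\rho$-visit $t$ with }Y_t\le\vartheta\sqrt t\bigr)\le C\rho^{-\alpha}\vartheta^{\theta'}.
\]
\end{lemma}

\begin{proof}
First consider visits before $\zeta$, where $\zeta$ is defined from time $0$. Let $\tau_k$ be the first time that $|Z|=2^k|w|$, $k\ge0$. Then $S_{\tau_k}\le2^{-k}$, so $M_{\tau_k}\le2^{-k(p-\theta)}(2^k|w|)^{-\theta}$. Let $\vartheta_1\le1/2$. At a later visit with $Y_t\le\vartheta_12^k|w|$ we have $M_t\ge2^{-p}\rho^\alpha(\vartheta_12^k|w|)^{-\theta}$. Sum \eqref{eq:max} over $k$. Outside probability $C\rho^{-\alpha}\vartheta_1^\theta$, every visit then has $Y_t>\vartheta_1Z^*/2$, where $Z^*=\max_{[0,t]}|Z|$. For such a visit,
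\[
t\le(Z^*)^2q_t=\tfrac12(Z^*)^2\log(Y_0/Y_t)<4Y_t^2\vartheta_1^{-2}\log(1/\vartheta_1).
\]
Taking $\vartheta_1=\vartheta^{\theta'/\theta}$ gives the claim for small $\vartheta$, and for other $\vartheta$ it is trivial.

In case (c), visits after $\zeta$ remain, and they require $S_\zeta\le S_*$. Fix $\Lambda$ so that the failure probability in Lemma~\ref{lem:KS}(ii) is at most $1/2$. Since $S_*\le C_1\vartheta$, we may assume $\Lambda S_*<1/2$. The expected number of upcrossings of $[S_*,\Lambda S_*]$ by $S$ is at most $1$. After each of them, a visit before $S$ returns to $S_*$ multiplies $M$ by at least $(2\Lambda S_*)^{-p}\rho^\alpha$. By \eqref{eq:max}, the total probability is at most $C\rho^{-\alpha}S_*^p\le C\rho^{-\alpha}\vartheta^{\theta'}$.
\end{proof}

\begin{proposition}\label{prop:tip}
Let $\vartheta\le1/4$ and $E_\vartheta=\sup_{t>0}|\gamma(t)-F_t(i\vartheta\sqrt t)|$. The constants below do not depend on the domain.
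\begin{itemize}
\item[(a)] Under the KS bound, $\IP(E_\vartheta>C\vartheta^{\mu_0})\le C\vartheta^{\mu_0}$ for some $\mu_0=\mu_0(K_0,\nu)>0$.
\item[(b)] For SLE$_\kappa$ with $\kappa<8$, the same holds with any exponent $\mu<\mu_\kappa$.
\item[(c)] If $\gamma$ is $(\delta,s)$-admissible, $\mu<\mu_\kappa$ and $\delta\le\vartheta^{2+\mu}$, then $\IP(E_\vartheta>C\vartheta^\mu\log(1/\delta))\le C\vartheta^\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $R_t(y)>4\rho$ with $y\le\vartheta\sqrt t$. By \eqref{eq:Koebe}, the image under $F_t$ of the hyperbolic ball of radius $1/10$ around $iy$ contains a point $z$ of the grid $c\rho\,\mathbb Z^2$. Then $t$ is a $\rho$-visit of $\psi^{-1}(z)$, with $Y_t\le2\vartheta\sqrt t$. The domain contains $O(\rho^{-2})$ grid points. Take $\mu=\theta'/(3+\alpha)$ and $\rho=\vartheta^\mu$, with $\vartheta$ small. Lemma~\ref{lem:visit} gives
\begin{equation}\label{eq:Rbound}
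\IP\bigl(R_t(y)>4\vartheta^\mu\text{ for some }t>0,\ y\le\vartheta\sqrt t\bigr)\le C\rho^{-2-\alpha}\vartheta^{\theta'}=C\vartheta^\mu .
\end{equation}
Now $|\gamma(t)-F_t(iy_0)|\le\int_0^{y_0}R_t(y)\,dy/y$. In cases (a) and (b), apply \eqref{eq:Rbound} with $2^{-k}\vartheta$ for all $k\ge0$, and sum. In case (c), use \eqref{eq:Rbound} for $y/\sqrt t$ between $\vartheta_0:=\vartheta\wedge\delta^{1/\mu_0}$ and $\vartheta$, and part (a) for $E_{\vartheta_0}$.
\end{proof}

\subsection{Convergence of Discrete Domains}

The following is a variant of estimates of Warschawski \cite{Wa}.

\begin{lemma}\label{lem:dom}
Let $U\subset U'$ be simply connected, $z_0\in U$ and $\dist(z_0,\partial U')\ge r$. Let $\phi,\phi'$ map $U,U'$ onto $\ID$, sending $z_0$ to $0$ with positive derivative. Put $\beta=C(\delta/r)^{1/2}$, and assume that $\beta$ is small.

(a) If every point of $\partial U$ is within $\delta$ of $\partial U'$, then $|\phi-\phi'|\le C\beta\log(1/\beta)$ on $\{|\phi'|\le1-2\beta\}$, which contains $\{|\phi|\le1-2\beta\}$.

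(b) If every point of $\partial U$ is joined to $\partial U'$, outside $U$, by a path of diameter at most $\delta$, then $|\phi-\phi'|\le C\sqrt\beta$ on $U$.
\end{lemma}

\begin{proof}
Let $\tilde U=\phi'(U)$ and $G=\phi\circ(\phi')^{-1}$. By \eqref{eq:Koebe}, $\tilde U\supset B(0,1-\beta)$. Schwarz's lemma gives $|z|\le|G(z)|$ on $\tilde U$, and $|G(z)|\le|z|/(1-\beta)$ on that disk. So $\log(G(z)/z)$ has real part in $[0,2\beta]$ there, and its derivative is $O(\beta/(1-\beta-|z|))$. Integration proves (a).

For (b), let $z\in\tilde U$ with $|z|>1-2\beta$, and put $e=z/|z|$. Let $\chi$ be the arc of $\tilde U\cap\partial B(e,5\beta)$ through $z'=(1-5\beta)e$. By \eqref{eq:Beurling}, its ends are joined to $\partial\ID$, outside $\tilde U$, by sets of diameter at most $\beta$. These sets miss $[0,e]$, so $[0,z]$ crosses the extended arc exactly once. Hence $\chi$ separates $z$ from $0$ in $\tilde U$. By \eqref{eq:Beurling} again, $|G(z)-G(z')|\le C\sqrt\beta$. Apply (a) at $z'$.
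\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat a general $D$; the first assertion is the case $\psi_D=\psi$. We may assume that $\delta$ is small. Write $A\lesssim A'$ for $A\le C\log^C(1/\delta)A'$.

\emph{Step 0: parameters.} For $\mu<\mu_\kappa$ define $\vartheta$ and $r_*$ by
\[
r_*=\vartheta^{2+\mu},\qquad(\delta/r_*)^{s/2}=\vartheta^{1+\mu}.
\]
Then $\vartheta^\mu=\delta^{u'}$ with $u'=\mu/(2+\mu+2(1+\mu)/s)$. This tends to $u_*$ as $\mu\to\mu_\kappa$, so we can fix $\mu$ with $u'>u$. For $j\in\mathbb Z$ let
\[
r_j=\Upsilon^\psi(i2^j),\qquad\lambda_j=C\log\frac1{\delta\wedge r_j},
\]
and define $r_j^D,\lambda_j^D$ in the same way from $\psi_D$. The disks $B(\psi(i2^j),cr_j)$ are disjoint, so $\sum r_j^2\le C$ and $\sum(\delta\wedge r_j)^3\le C\delta$. The same holds for $r_j^D$. By Lemma~\ref{lem:KS}(i) and Gaussian tails, in any coupling and outside probability $C\delta$, we have for all $j$
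\begin{equation}\label{eq:Wbound}
\sup_{t\le4^{j+1}}|W_t|\le2^j\lambda_j,\qquad\sup_{t\le4^{j+1}}|\sqrt\kappa B_t|\le2^j(\lambda_j\wedge\lambda_j^D).
\end{equation}

\emph{Step 1: the coupling.} Put $\bar r_j=C_*^{-2}\lambda_j^{-4}r_j$ and $\epsilon_j=(\delta/\bar r_j)^s$. On \eqref{eq:Wbound}, Lemma~\ref{lem:det}(i) gives $R_t(2^j)\ge C_*\bar r_j$ for $t\le4^{j+1}$. For the finitely many $j$ with $\epsilon_j\le\epsilon_0$, apply Theorem~\ref{thm:drive} with $y=2^j$, $\tau=4^j$, $T=3$ and $\lambda=\lambda_j$. It gives a Brownian piece on $I_j=[4^j,4^{j+1}]$. Sample this piece from its conditional law given $W|_{[0,4^{j+1}]}$, using fresh randomness. It is then independent of $W|_{[0,4^j]}$ and of all earlier pieces. For the other $j$ use independent pieces. Together the pieces form a Brownian motion $B$.

Outside probability $C\delta$, the increments of $W$ and $\sqrt\kappa B$ on every $I_j$ differ by at most $C2^j(\delta/r_j)^{s/2}\lambda_j^7$. For $\epsilon_j>\epsilon_0$ this follows from \eqref{eq:Wbound}. For $i\le j$, \eqref{eq:Koebe} gives $r_i\ge4^{i-j}r_j$ and $\lambda_i\le\lambda_j+C(j-i)$. Since $s<1$, summing over $i\le j$ gives
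\begin{equation}\label{eq:Wclose}
\sup_{t\le4^{j+1}}|W_t-\sqrt\kappa B_t|\le C2^j(\delta/r_j)^{s/2}\lambda_j^7 .
\end{equation}

\emph{Step 2: the tips.} For $t\in I_j$, let $w$ and $w'$ be the points $g_t^{-1}(W_t+i\vartheta\sqrt t)$ for $\gamma$ and for SLE. By Proposition~\ref{prop:tip}, outside probability $C\vartheta^\mu$ we have for all $t$
\[
|\gamma(t)-\psi(w)|+|\eta(t)-\psi_D(w')|\lesssim\vartheta^\mu .
\]
It remains to show $|\psi(w)-\psi_D(w')|\lesssim\vartheta^\mu$. By \eqref{eq:Wbound} and Lemma~\ref{lem:det}(i),
\begin{equation}\label{eq:wloc}
d_\IH(w,i2^j)\le\log(C\lambda_j^2/\vartheta),\qquad d_\IH(w',i2^j)\le\log\bigl(C(\lambda_j\wedge\lambda_j^D)^2/\vartheta\bigr).
\end{equation}

\emph{Step 3: thin scales.} Suppose $r_j\le r_*$. By \eqref{eq:Koebe} and \eqref{eq:wloc}, $|\psi(w)-\psi(i2^j)|\le Cr_j\lambda_j^4\vartheta^{-2}\lesssim\vartheta^\mu$. The hypotheses on $D$ give $r_j^D\le C(r_j+\delta)\le Cr_*$, so the same bound holds for $|\psi_D(w')-\psi_D(i2^j)|$. Finally $|\psi(i2^j)-\psi_D(i2^j)|\le\delta$.

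\emph{Step 4: thick scales.} Suppose $r_j>r_*$, so that $\lambda_j\lesssim1$. By \eqref{eq:Wclose} and Lemma~\ref{lem:det}(ii),
\[
|\psi(w)-\psi(w')|\le d_\IH(w,w')\lesssim\vartheta^{1+\mu}/\vartheta=\vartheta^\mu .
\]
View $\Theta=\psi_D^{-1}\circ\psi$ in disk coordinates centred at $i2^j$, and let $\beta=C(\delta/r_j)^{1/2}\le C\vartheta^{1+\mu}$. The map $\Theta$ moves the points $i2^j$ and $i2^{j+1}$ by $O(\delta/r_j)$. By Lemma~\ref{lem:dom}(a), it is within $C\beta\log(1/\beta)$ of a M\"obius automorphism on $\{|z|\le1-2\beta\}$. That automorphism nearly fixes two points, so it is within $C\beta\log(1/\beta)$ of the identity. By \eqref{eq:wloc}, the distance from $w'$ to the unit circle is $\gtrsim\vartheta$. Therefore
\[
|\psi(w')-\psi_D(w')|\le d_\IH(\Theta(w'),w')\lesssim\beta/\vartheta\lesssim\vartheta^\mu .
\]
Since $u'>u$, the logarithms are absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
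Rescale so that $\diam D\le1$. Take $\Omega=D^n$, and let $\psi,\psi_D$ be the inverses of the half-plane maps of \cite{BR}. By \cite[Lemma 4.11]{BR}, $R_0(1)$ is bounded below for large $n$.

By \eqref{eq:hull}, there is $\Lambda=\Lambda(\rho)$ such that $|W^n|\le\Lambda$ up to $T^n_\rho$ and $|\sqrt\kappa B|\le\Lambda$ up to $T_\rho$. Let $\tau^*$ be the first time that $|W^n|=\Lambda+1$, capped at $T$. By Lemma~\ref{lem:det}(i) and \eqref{eq:Koebe}, $R_t(1)$ is bounded below on $[0,\tau^*]$. So Remark~\ref{rem:BR} and Theorem~\ref{thm:drive}, with $\lambda=\log n$, give the estimate (i) on $[0,\tau^*]$. On that event $\tau^*\ge T^n_\rho\vee T_\rho$.

For (ii), let $\vartheta=n^{-s/100}$ and $\vartheta^2\le t\le T_\rho$. Define $w,w'$ as in Step 2 above. By Proposition~\ref{prop:tip}(a),(b), outside probability $C\vartheta^c$, both $|\gamma^n(t)-\psi(w)|$ and $|\eta(t)-\psi_D(w')|$ are at most $C\vartheta^c$. Here $c>0$ depends only on $\kappa,K_0,\nu$. By (i) and Lemma~\ref{lem:det}(ii), $|\psi(w)-\psi(w')|\le C\vartheta^{-2}n^{-s/2}\log^5n$. The proof of \cite[Lemma 4.11]{BR} shows that the disk uniformizations of $D^n$ and $D$ differ by $O(n^{-1/20})$ on $D^n$. Since $|w'|\le C$ and $\Im w'\ge\vartheta^2$, this gives $|\psi(w')-\psi_D(w')|\le C\vartheta^{-2}n^{-1/20}$. All the errors are negative powers of $n$.
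\end{proof}

\section{Application to Percolation}\label{sec:perc}

A \emph{polygon} is a Jordan domain of diameter at most $1$ made of faces of the triangular lattice of mesh $1/n$, $n\ge2$. Its \emph{mid-edges} are the midpoints of the edges of these faces. A \emph{half-edge} joins the centre of a face to one of its mid-edges. Fix $s<5/48$. By the one-arm exponent \cite{LSW1}, a site is joined to distance $r$ by a yellow path with probability at most $C(nr)^{-s}$.

\subsection{The Martingale Observable}

We recall the observable of \cite{KhS}. Let $U$ be a polygon with boundary mid-edges $u_0,u_1,u_2$ in counterclockwise order. Indices are taken mod $3$, and $A_j$ is the boundary arc opposite $u_j$. For a mid-edge $z$, a \emph{configuration} is a set of half-edges whose boundary mod $2$ is $u_0+u_1+u_2+z$. If $U$ has $k$ interior vertices, there are $2^k$ configurations. Each consists of disjoint loops and two strands. One strand, possibly trivial, links $z$ to some $u_j$, and the other joins the remaining two marks. Let $P_j(z)$ be the proportion of configurations linking $z$ to $u_j$, and put
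\[
\sF(z)=\sum_j\omega^jP_j(z),\qquad\omega=e^{2\pi i/3}.
\]
By planarity $P_j=0$ on $A_j$. So $\sF$ maps $A_j$ into the side opposite $\omega^j$ of the triangle with vertices $1,\omega,\omega^2$. Let $H$ be the conformal map of $U$ onto this triangle with $H(u_j)=\omega^j$.

Assume that $p\in U$ satisfies $\dist(p,\partial U)\ge r$, and that each $A_j$ has harmonic measure at least $c_0$ from $p$. Put $\varepsilon=(nr)^{-s}$. Constants may depend on $c_0$ and $s$.

\begin{lemma}\label{lem:hol}
Let $z_0,z_1,z_2$ be the mid-edges of a face $\mathsf T$, in counterclockwise order. Then $\sum_k\omega^k\sF(z_k)=0$ and $|\sF(z_k)-\sF(z_l)|\le C\varepsilon$.
\end{lemma}

\begin{proof}
The identity is from \cite{KhS}. Consider a set of half-edges whose boundary is $u_0+u_1+u_2$ plus the centre of $\mathsf T$. Adding, mod $2$, the half-edge to $z_k$ gives a configuration for $z_k$, and this is a bijection. Either all three configurations link $z_k$ to the same mark, or the set contains a \emph{tripod}: three disjoint paths from the centre to the marks. In the second case $z_k$ is linked to $u_{k+c}$ for some $c$. Since $\sum\omega^k=\sum\omega^{2k+c}=0$, the identity follows. Also $|\sF(z_k)-\sF(z_l)|$ is at most twice the proportion of sets with a tripod.

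By \eqref{eq:Beurling}, a connected subset of $\overline U$ of diameter $O(c_1r)$ cannot meet all three arcs if $c_1$ is small. So for some $j$, every path in $\overline U$ from $\mathsf T$ to $A_j$ has diameter at least $c_1r$. Given a tripod, one of the three configurations links $z_k$ to $u_j$, while its other strand visits $\mathsf T$.

Condition on the strand from $z_k$ to $u_j$. The rest of the configuration is the set of interfaces of a colouring. In this colouring $A_j$ is yellow, the other boundary vertices and the vertices of the faces visited by that strand are blue, and the remaining vertices are independent and fair. If the other strand visits $\mathsf T$, a yellow path joins $\mathsf T$ to $A_j$. This has probability at most $C\varepsilon$.
\end{proof}

\subsection{Power-law Convergence of the Observable}

\begin{proposition}\label{prop:cardy}
If $\hat p$ is a mid-edge nearest to $p$, then $|\sF(\hat p)-H(p)|\le C(nr)^{-s}\log n$.
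\end{proposition}

\begin{proof}
\emph{Step 1: approximate analyticity.} On each face, extend $\sF$ by its value at one of the mid-edges. On each boundary edge, use the value at its midpoint. By Lemma~\ref{lem:hol}, there is a continuous function $I$, affine on faces, whose increment along each edge is $\sF(\text{mid-edge})$ times the edge vector. Moreover $\partial I=\sF+O(\varepsilon)$ and $\bar\partial I=O(\varepsilon)$. For Lipschitz $\chi$ with compact support in $U$ we have $\int\partial I\,\bar\partial\chi=\int\bar\partial I\,\partial\chi$. Hence $|\int\sF\,\bar\partial\chi|\le C\varepsilon\int|\nabla\chi|$.

Let $\Psi:\ID\to U$ be conformal with $\Psi(0)=p$. Put $\tilde\sF=\sF\circ\Psi$ and $\tilde H=H\circ\Psi$. Take $\chi=(\tilde\chi/\Psi')\circ\Psi^{-1}$, and use $|\Psi''/\Psi'|\le6/(1-|z|)$. Since $\tilde H$ is holomorphic,
\begin{equation}\label{eq:dbar}
\Bigl|\int_\ID(\tilde\sF-\tilde H)\,\bar\partial\tilde\chi\Bigr|\le C\varepsilon\int_\ID\Bigl(|\nabla\tilde\chi|+\frac{|\tilde\chi|}{1-|z|}\Bigr).
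\end{equation}

\emph{Step 2: the test function.} Let $\zeta_j=\Psi^{-1}(u_j)$. These points are uniformly separated, and $\tilde H'$ is a constant of order $1$ times $\prod_j(z-\zeta_j)^{-2/3}$. With $a_j^2=\zeta_j\zeta_{j+1}$, put
\[
Q(z)=\frac{a_j}{z(z-\zeta_j)(z-\zeta_{j+1})\tilde H'(z)},\qquad J(\varrho)=\oint_{|z|=\varrho}(\tilde\sF-\tilde H)\,Q\,dz .
\]
On the unit circle the integrand is the product of
\[
\frac{\tilde\sF-\tilde H}{d\tilde H},\qquad\frac{a_jz}{(z-\zeta_j)(z-\zeta_{j+1})},\qquad\Bigl(\frac{dz}z\Bigr)^2 .
\]
Each factor is real; the first because $\tilde\sF$ and $\tilde H$ lie on the same side of the triangle. So $J(1)$ is real. The function $Q$ has residue $1/(a_j\tilde H'(0))$ at $0$. Near each $\zeta_i$ it is $O(|z-\zeta_i|^{-1/3})$, with derivative $O(|z-\zeta_i|^{-4/3})$.

\emph{Step 3: comparison of contours.} Let $d=n^{-2}$. Take $\tilde\chi$ to be $Q$ times the piecewise linear radial cutoff that equals $1$ on $[2d,1-2d]$ and vanishes outside $[d,1-d]$. By \eqref{eq:dbar}, the averages of $J$ over $[d,2d]$ and over $[1-2d,1-d]$ differ by $O(\varepsilon\log n)$. The first average is
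\[
2\pi i\,\frac{\sF(\hat p)-H(p)}{a_j\tilde H'(0)}+O(\varepsilon).
\]
For the second, let $\ell(t)=\int_{1-2d}^1|\Psi'(\varrho e^{it})|\,d\varrho$. Since $U$ has bounded area, $\int\ell^2dt\le Cd$. Lemma~\ref{lem:hol} gives $|\tilde\sF(\varrho e^{it})-\tilde\sF(e^{it})|\le C\varepsilon(1+n\ell(t))$, which is $O(\varepsilon)$ in $L^2(dt)$. Also $Q(\varrho e^{it})$ is bounded in $L^2$, and within $Cd^{2/3}$ of $Q(e^{it})$ in $L^1$. The integral of $\tilde HQ$ does not depend on $\varrho$. So the second average is $J(1)+O(\varepsilon)$.

Taking imaginary parts, $\Re\bigl[(\sF(\hat p)-H(p))/(a_j\tilde H'(0))\bigr]=O(\varepsilon\log n)$. Use this for $j=0$ and $j=1$. The ratio $a_0/a_1$ is bounded away from $\IR$, since its square is $\zeta_0/\zeta_2$.
\end{proof}

\subsection{Verification of Definition \ref{def:acc}}

Colour the boundary vertices of $\Omega$ blue on one arc from $a$ to $b$ and yellow on the other. The exploration path $\gamma$ runs along half-edges and crosses the edges with two colours. We use its natural filtration, and its vertex times are the times at mid-edges. It satisfies the KS Condition with absolute constants \cite[\S4.2]{KS}: an unforced crossing requires a monochromatic arm of unexplored sites. By \eqref{eq:Beurling} and \eqref{eq:hull}, (A1) holds with $\epsilon=C/(nr)$ when $nr$ is large.

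\emph{The continuum observable.} Let $\Phi$ map $(\IH;0,1,\infty)$ conformally onto the triangle $(1,\omega,\omega^2)$. Let $h(z,x)=\Phi(z/x)\in\mathbb C=\IR^2$, on a small ball $\cK$ around $(i,1)$. Since $\Phi'(w)=c\,w^{-2/3}(w-1)^{-2/3}$,
\[
\cD h\ne0,\qquad\cA h=2\Bigl(\frac1z+\frac1x\Bigr)\cD h,\qquad\cD^2h=-\frac23\Bigl(\frac1z+\frac1x\Bigr)\cD h .
\]
As $1/z+1/x$ is not real, \eqref{eq:BPZ} holds with $\kappa=6$.

\emph{The unexplored domain.} At a vertex time $t$, remove from $\Omega$ the closed faces visited so far. By induction, what remains is a union of polygons. One of them, $U_t$, has $\gamma(t)$ and $b$ as boundary mid-edges, and the future of $\gamma$ is the exploration of $U_t$. The others have monochromatic boundary.

Let $\sigma,\sigma'$ and $\Xi=(\Xi^1,\Xi^2)$ be as in (A2). Assume that $\beta=(nr)^{-1/4}$ is small, and take $y=1$ by scaling. The point $p=F_\sigma(\Xi^1_\sigma)$ stays at distance at least $cr$ from the boundary of the slit domain $\Omega_t$. Let $U$ be the polygon containing $p$ at a vertex time $t\in[\sigma,\sigma']$. Every point of $\partial U$ lies on $\partial\Omega$ or in a visited face. So Lemma~\ref{lem:dom}(b) applies to $U\subset\Omega_t$, and their uniformizations at $p$ differ by $O(\beta)$.

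In particular, the image of $\partial U$ under the uniformization of $\Omega_t$ passes near every point of the circle. Each vertex of $\partial U$ is joined to the side of $\partial\Omega_t$ of its own colour by a path of diameter at most $1/n$. Both sides have harmonic measure at least $c$ from $p$, so both colours occur on $\partial U$. Hence $U=U_t$.

\emph{The martingale.} Choose, measurably, a boundary mid-edge $\hat x$ of $U_\sigma$ with $|F_\sigma^{-1}(\hat x)-\Xi^2_\sigma|\le C\beta$. Since $\Xi^1$ stays in a compact subset of $\IH$, $\sigma'-\sigma$ is bounded. By Gronwall's inequality, $|F_t^{-1}(\hat x)-\Xi_t^2|\le C\beta$ on $[\sigma,\sigma']$.

Suppose $\hat x$ is a boundary mid-edge of $U_t$. In the uniformization of $U_t$, the points $\gamma(t),\hat x,b$ are then uniformly separated. The next face $\mathsf T$ has a small image, by \eqref{eq:Beurling}. So $\mathsf T$ neither meets nor separates the points $\hat p,\hat x,b$. By induction, $\hat x$ remains a boundary mid-edge of $U_t$ up to $\sigma'$.

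Let $\sF_t$ be the observable of $(U_t;\gamma(t),\hat x,b)$ at $\hat p$. Each configuration enters $\mathsf T$ from $\gamma(t)$ and leaves by one of the two other sides. If the third vertex of $\mathsf T$ is interior, the two cases contain equally many configurations, and they match the two equally likely steps of $\gamma$. Otherwise parity forces the strand towards the piece containing $\hat p,\hat x,b$, which is also the forced step of $\gamma$. Thus $\sF_t$ is a martingale along the vertex times in $[\sigma,\sigma']$.

By Proposition~\ref{prop:cardy} and Lemma~\ref{lem:dom}(b),
\[
|\sF_t-h(\Xi_t)|\le C(nr)^{-s}\log n+C\beta .
\]
Optional stopping now gives (A2) with $\epsilon=C(nr)^{-s}\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
We have shown that $\gamma$ is $(\delta,s)$-admissible with $\kappa=6$ and $\delta=Cn^{-1}(\log n)^{1/s}$, for every $s<5/48$. Since $u_*(6,s)=s/(147+146s)$ tends to $5/7786>1/1600$ as $s\to5/48$, Theorem~\ref{thm:main} applies.
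\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BJK} C. Bene\v s, F. Johansson Viklund, M. Kozdron, On the rate of convergence of loop-erased random walk to SLE$_2$, \emph{Comm. Math. Phys.} 318 (2013).
\bibitem{BCL} I. Binder, L. Chayes, H. K. Lei, On the rate of convergence for critical crossing probabilities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).
\bibitem{BR} I. Binder, L. Richards, Power rate of convergence of discrete curves: framework and applications, arXiv:2407.10243.
\bibitem{Bo} E. Bolthausen, Exact convergence rates in some martingale central limit theorems, \emph{Ann. Probab.} 10 (1982).
\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{EMZ} R. Eldan, D. Mikulincer, A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, \emph{Ann. Probab.} 48 (2020).
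\bibitem{FKS} X. Fang, Y. Koike, Z.-Y. Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557.
\bibitem{GRS} C. Garban, S. Rohde, O. Schramm, Continuity of the SLE trace in simply connected domains, \emph{Israel J. Math.} 187 (2012).
\bibitem{V} F. Johansson Viklund, Convergence rates for loop-erased random walk and other Loewner curves, \emph{Ann. Probab.} 43 (2015).
\bibitem{Ka} A. Karrila, Limits of conformal images and conformal images of limits for planar random curves, arXiv:1810.05608.
\bibitem{KS} A. Kemppainen, S. Smirnov, Random curves, scaling limits and Loewner evolutions, \emph{Ann. Probab.} 45 (2017).
\bibitem{KhS} M. Khristoforov, S. Smirnov, Percolation and $O(1)$ loop model, preprint (2021).
\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I, \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
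\bibitem{LMZ} S.-Y. Lan, J. Ma, W. Zhou, The rate of convergence of harmonic explorer to SLE$_4$, arXiv:2003.01949.
\bibitem{La} G. Lawler, \emph{Conformally Invariant Processes in the Plane}, AMS, 2005.
\bibitem{LSW1} G. Lawler, O. Schramm, W. Werner, One-arm exponent for critical 2D percolation, \emph{Electron. J. Probab.} 7 (2002).
\bibitem{LSW} G. Lawler, O. Schramm, W. Werner, Conformal invariance of planar loop-erased random walks and uniform spanning trees, \emph{Ann. Probab.} 32 (2004).
\bibitem{MNW} D. Mendelson, A. Nachmias, S. Watson, Rate of convergence for Cardy's formula, \emph{Comm. Math. Phys.} 329 (2014).
\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem{RS} S. Rohde, O. Schramm, Basic properties of SLE, \emph{Ann. of Math.} 161 (2005).
\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000).
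\bibitem{Sm} S. Smirnov, Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits, \emph{C. R. Acad. Sci. Paris} 333 (2001).
\bibitem{Wa} S. Warschawski, On the degree of variation in conformal mapping of variable regions, \emph{Trans. Amer. Math. Soc.} 69 (1950).
\bibitem{Y} Y. Yuan, Refined regularity of SLE, arXiv:2109.12992.
\end{thebibliography}
\end{document}
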